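\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rK}{\rho_{\rm KZM}}
\newcommand{\Li}{\mathrm{Li}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Kibble-Zurek Large Deviations in Interacting Clock Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability that a slow quench across a quantum critical point leaves an atypical number of defects is controlled by a rate function, whose exact form is known for chains of free fermions. We derive it for an infinite family of interacting nearest-neighbor models, the $\mathbb Z_n$ superintegrable chiral Potts chains, which reduce to the Ising chain for $n=2$. The mean defect density decays with the quench time as $\tau_Q^{-1/n}$, and the scaled cumulant generating function is a polylogarithm of order $1+1/n$. We prove the resulting large deviations principle for both the winding number and the number of domain walls, in any limit in which the quench is slow and the mean number of defects diverges. We also find where universality ends. At an explicit multiple of the mean density, proportional to $(\ln\tau_Q)^{1/n}$, the rate function of the winding number leaves the universal curve and continues along its tangent.
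\end{abstract}

\maketitle

A system swept through a continuous phase transition falls out of equilibrium near the critical point. Distant regions then order independently, and topological defects are trapped between them. The Kibble-Zurek mechanism (KZM) turns this picture into a scaling law~\cite{Kibble,Zurek}. In one dimension, a quench of duration $\tau_Q$ leaves a mean defect density proportional to $\tau_Q^{-\nu/(1+z\nu)}$, where $\nu$ and $z$ are critical exponents. The standard quantum example is the transverse-field Ising chain, whose dynamics reduces to independent Landau-Zener (LZ) crossings of free fermions~\cite{Dziarmaga}.

Quantum simulators reach other universality classes, including those of chiral clock models~\cite{Keesling,Huang}, and they resolve individual defects in each run~\cite{Balewski}. The whole distribution of the defect number is therefore of interest. It is Poisson binomial in the Ising chain~\cite{delCampo}, while a binomial model has been put forward for general transitions~\cite{GomezRuiz}.

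The tails of this distribution are the subject of large deviations theory (LDT)~\cite{DZ}. Balducci, Beau, Yang, Gambassi, and del Campo~\cite{Balducci} showed, within the LZ approximation, that the Ising rate function collapses onto a single curve when measured in units of the KZM density. That curve is the Legendre transform of a polylogarithm of order $3/2$, which also governs the work statistics~\cite{Fei}. Later work obtained the finite-rate corrections to the Ising generating function~\cite{GBdC}. For interacting systems, analytical results are available for fully connected models~\cite{LCS,Gherardini}, and the counting statistics of a long-range chain has recently been computed numerically~\cite{GCdC}. We know of no exact KZM rate function for a short-range chain that is not equivalent to free fermions.

In this Letter, we obtain such a rate function for every $\mathbb Z_n$ superintegrable chiral Potts chain. The result of Ref.~\cite{Balducci} is the case $n=2$, and each $n\ge3$ gives a different KZM exponent and a different universal curve. We then prove that the number of domain walls, which the algebraic solution of the model does not provide, follows the same law. Finally, we determine the density at which the universal curve ceases to apply, a result that is new for the Ising chain as well. The proofs are completed in the Supplemental Material (SM).

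{\it The superintegrable chiral Potts chain.}
Take a ring of $N\ge2$ clocks $s_l\in\mathbb Z_n$, with $n\ge2$ and $\omega=e^{2\pi i/n}$. Let $Z_l=\omega^{s_l}$, and let $X_l$ raise $s_l$ by one. The Hamiltonian is~\cite{HKN,vGR}
\begin{equation}
H[g]=-J\sum_{l=1}^N\sum_{r=1}^{n-1}\frac{2}{1-\omega^{-r}}\left[gX_l^r+(Z_lZ_{l+1}^\dagger)^r\right],
\label{eq:H}
\end{equation}
with $J>0$. It is the Ising chain for $n=2$, and it does not map to free fermions for $n\ge3$.

Write $Z_lZ_{l+1}^\dagger=\omega^{m_l}$ and $X_l=\omega^{q_l}$, where $m_l$ and $q_l$ have eigenvalues $0,\dots,n-1$. For $m$ in this range, $\sum_{r}\omega^{rm}/(1-\omega^{-r})=(n-1)/2-m$. Up to a constant, therefore, $H[g]=2nJ(W+gV)$ with
\begin{equation}
W=\frac1n\sum_l m_l,\qquad V=\frac1n\sum_l q_l .
\end{equation}
A bond with $m_l\neq0$ carries a domain wall of charge $m_l$, and we denote the number of walls by $D$. The integer $W$ counts how many times the clock winds around the ring. It also measures the excess energy at $g=0$, and for $n=2$ it is the number of kink pairs.

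The operators $W$ and $V$ obey the Dolan-Grady relations~\cite{DG,vGR} and generate the Onsager algebra. The paramagnet $\ket{+}$, which has all $q_l=0$, thus belongs to an invariant subspace $\mathcal H_0$ that is described by two-level modes~\cite{AMPT,Baxter88,Davies}. On this Onsager sector, $W=\sum_j(1+\tau_j^z)/2$ and $H[g]=nJ\sum_jh_{k_j}(g)+{\rm const}$, where
\begin{equation}
h_k(g)=(1-g\cos k)\,\tau^z+g\sin k\,\tau^x
\label{eq:hk}
\end{equation}
and $\tau^{x,z}$ are Pauli matrices. The angles $k_j\in(0,\pi)$ are not momenta when $n\ge3$. They are fixed by the condition that $-\tan^2(k_j/2)$ runs over the $M=\lfloor(n-1)N/n\rfloor$ zeros of Baxter's polynomial
\begin{equation}
Q_N(x)=\frac1n\sum_{v^n=x}\left(\frac{1-x}{1-v}\right)^{N}.
\label{eq:Q}
\end{equation}
This structure is well known, and it has been applied to periodic driving and sudden quenches~\cite{GP,Lychkovskiy}. We include a short derivation in the SM. There we also show that, uniformly in $k$ and $N$,
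\begin{align}
\#\{j:k_j\le k\}&=N\Phi(k)+O(1),\label{eq:count}\\
\Phi(k)&=\frac1\pi\arg\left[1-e^{-i\pi/n}\tan^{2/n}(k/2)\right].\nonumber
\end{align}
Since $\Phi(k)\propto k^{2/n}$ at small $k$, the softest modes have $k\sim N^{-n/2}$. The gap within $\mathcal H_0$ then closes at $g=1$ with $z=n/2$ and $\nu=2/n$, in agreement with Baxter's exponents~\cite{Baxter89}. Levels from other sectors can lie lower near $g=1$~\cite{AMP}, but the evolution never leaves $\mathcal H_0$.

We drive the chain from a fixed $g_0>1$ to $g=0$ according to
\begin{equation}
g(t)=1-t/\tau_Q,\qquad T\equiv nJ\tau_Q/\hbar ,
\end{equation}
where $T$ is the dimensionless quench time. The initial state is the lowest state of $H[g_0]$ in $\mathcal H_0$. Because the paramagnetic gap is stable~\cite{Yarotsky}, it is the true ground state once $g_0$ exceeds an $N$-independent threshold. All averages and probabilities refer to the final state. Constants denoted by $C$, or implied by $O(\cdot)$, may depend on $n$ and $g_0$ but never on $N$, $T$, or $k$.

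{\it Large deviations beyond the KZM in the chiral Potts chain.}
The modes in Eq.~\eqref{eq:hk} evolve independently. For any $N$, and indeed for any protocol $g(t)$,
\begin{equation}
\av{e^{\theta W}}=\prod_{j=1}^M\left[1+(e^\theta-1)p_{k_j}\right],
\label{eq:mgf}
\end{equation}
where $p_k$ is the final excitation probability of the mode $k$. In place of the LZ approximation, we use the estimate
\begin{equation}
\left|\sqrt{p_k}-e^{-\pi Tk^2/2}\right|\le C/T,\qquad 0\le k\le\pi,
\label{eq:pk}
\end{equation}
proved in the SM for the finite ramp. Combining Eqs.~\eqref{eq:count}, \eqref{eq:mgf}, and \eqref{eq:pk}, we find, uniformly for $\theta$ in any bounded interval,
\begin{align}
\frac1N\ln\av{e^{\theta W}}={}&-\sum_{a=1}^{n-1}\rho_a\,\Li_{1+a/n}(1-e^\theta)\nonumber\\
&+O\big(T^{-1-1/n}+N^{-1}\big).
\label{eq:scgf}
\end{align}
Here $\Li_s$ is the polylogarithm, and
\begin{equation}
\rho_a=\frac{(4\pi T)^{-a/n}}{n\,\Gamma(1-a/n)} .
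\label{eq:rhoa}
\end{equation}

The term $a=1$ dominates slow quenches, so the mean winding density is asymptotically
\begin{equation}
\rK\equiv\rho_1=\frac{1}{n\,\Gamma(1-1/n)}\left(\frac{\hbar}{4\pi nJ\tau_Q}\right)^{1/n}.
\end{equation}
This proves the KZM law with $\nu/(1+z\nu)=1/n$ and fixes its amplitude. For $n=2$ it reduces to the Ising value $(4\pi)^{-1}\sqrt{\hbar/(2J\tau_Q)}$. The terms $a\ge2$ are corrections to scaling with no Ising counterpart.

Now let $T\to\infty$ and $N\rK\to\infty$, with no further relation between $N$ and $T$. By Eq.~\eqref{eq:scgf}, $(N\rK)^{-1}\ln\av{e^{\theta W}}$ converges to $-\Li_{1+1/n}(1-e^\theta)$, which is finite and differentiable for all real $\theta$. The G\"artner-Ellis theorem~\cite{DZ} then gives our main result: $W/(N\rK)$ satisfies a large deviations principle with speed $N\rK$,
\begin{gather}
P\left(\frac{W}{N\rK}\approx\bar\rho\right)\asymp e^{-N\rK\bar I_n(\bar\rho)},\label{eq:ldp}\\
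\bar I_n(\bar\rho)=\sup_{\theta\in\mathbb R}\left[\theta\bar\rho+\Li_{1+1/n}(1-e^\theta)\right].\label{eq:In}
\end{gather}
Equation~\eqref{eq:ldp} stands for the usual upper bound on closed sets and lower bound on open sets.

The function $\bar I_n$ is independent of $J$, $\tau_Q$, and $g_0$, but its shape identifies the transition. It vanishes only at $\bar\rho=1$, equals $\zeta(1+1/n)$ at $\bar\rho=0$, and grows as
\begin{equation}
\bar I_n(\bar\rho)\simeq\frac{\Gamma(1+1/n)^n}{n+1}\,\bar\rho^{\,n+1},\qquad\bar\rho\to\infty .
\label{eq:tail}
\end{equation}
The tail exponent is thus one plus the inverse of the KZM exponent. No binomial model reproduces Eq.~\eqref{eq:In}, since a success probability $p$ makes the rate function infinite for $\bar\rho>1/p$. In the same limit, the cumulants of $W$ satisfy
\begin{equation}
\frac{\kappa_2}{\kappa_1}\to1-2^{-1/n},\quad
\frac{\kappa_3}{\kappa_1}\to1-\frac{3}{2^{1/n}}+\frac{2}{3^{1/n}} .
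\label{eq:cum}
\end{equation}
In particular, the skewness changes sign between $n=3$ and $n=4$.

{\it Concentration inequality for domain walls.}
The winding number weights each wall by its charge. A measurement that only records whether neighbors differ gives $D$ instead, and the two counts are related by
\begin{equation}
\Delta\equiv nW-D=\sum_l\max(m_l-1,0).
\end{equation}
For $n\ge3$, the mode decomposition gives no expression for $\Delta$, which depends on how an excitation is distributed in real space. We control it with a limit of the chiral Potts transfer matrix. This yields a pointwise bound on wave functions in $\mathcal H_0$: a state built from soft modes cannot place much weight on any single configuration. Since configurations with multiply charged walls are comparatively few, we obtain (see the SM)
\begin{equation}
P(\Delta\ge d)\le\rK^{\,d/2}\;e^{CN\rK}
\label{eq:conc}
\end{equation}
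for all $d\ge0$, whenever $T\ge C$ and $N\rK\ge1$.

Choosing $d=\epsilon N\rK$, with any fixed $\epsilon>0$, gives
\begin{equation*}
\frac{\ln P(\Delta\ge\epsilon N\rK)}{N\rK}\le C-\frac\epsilon2\ln\frac1\rK\to-\infty .
\end{equation*}
The variables $D/(nN\rK)$ and $W/(N\rK)$ are thus exponentially equivalent, and such variables share the same large deviations principle (Theorem 4.2.13 of Ref.~\cite{DZ}). Hence
\begin{equation}
P\left(\frac{D}{nN\rK}\approx\bar\rho\right)\asymp e^{-N\rK\bar I_n(\bar\rho)} .
\label{eq:ldpD}
\end{equation}
Integrating Eq.~\eqref{eq:conc} over $d$ also shows that $\av{\Delta}=O(N\rK/\ln T)$, so that $\av D\simeq nN\rK$.

{\it Range of universality.}
Reference~\cite{Balducci} observed numerically that very large deviations remain sensitive to the quench time. To locate this effect, we take $N\to\infty$ at fixed $T$. The density $W/N$ then satisfies a large deviations principle with speed $N$ and rate function $I_T(\rho)=\sup_\theta[\theta\rho-\lambda_T(\theta)]$, where
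\begin{equation}
\lambda_T(\theta)=\int_0^\pi d\Phi(k)\,\ln\left[1+(e^\theta-1)p_k\right].
\label{eq:lamT}
\end{equation}
The ends of the ramp excite modes far from criticality with probability of order $T^{-2}$, as found for the Ising chain in Ref.~\cite{GBdC}. This hardly affects the cumulants, but it competes with the critical modes once $e^\theta T^{-2}\sim\rK$. Accordingly, define
\begin{equation}
\theta_c=\left(2-\frac1n\right)\ln T,\qquad
\bar\rho_c=\frac{\theta_c^{1/n}}{\Gamma(1+1/n)} .
\end{equation}
We prove in the SM that, for every fixed $x>0$,
\begin{equation}
\lim_{T\to\infty}\frac{I_T(x\bar\rho_c\,\rK)}{\rK\,\theta_c\bar\rho_c}=
\begin{cases}
\dfrac{x^{n+1}}{n+1},&x\le1,\\[2mm]
x-\dfrac{n}{n+1},&x\ge1 .
\end{cases}
\label{eq:range}
\end{equation}
The first branch is the universal tail~\eqref{eq:tail}. The second is its tangent at $x=1$, along which every additional winding costs the same factor $e^{-\theta_c}$. The universal curve therefore holds to leading order up to $\bar\rho_c$, and underestimates the probability beyond it. For the Ising chain the threshold is $\bar\rho_c=\sqrt{(6/\pi)\ln(2J\tau_Q/\hbar)}$.

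{\it Discussion.}
Equations~\eqref{eq:ldp} and \eqref{eq:ldpD} extend the large deviations of the KZM from free fermions to interacting chains with KZM exponents $1/3,1/4,\dots$. Throughout this family, the exponent of the mean density also fixes the entire scaled rate function. The derivation relies on integrability, which confines the dynamics to one sector. We have not shown that $\bar I_n$ survives generic perturbations, and Eq.~\eqref{eq:range} is established for $W$ only. Within these limits, the results provide exact benchmarks for tensor-network calculations and quantum simulators in which the Ising mapping is unavailable.

\newpage
\onecolumngrid
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section{Two-level decomposition of the chiral Potts chain}

The results of this section are due to Refs.~\cite{vGR,AMPT,Baxter88,Davies}. We derive them in the form needed later.

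The operator $q_l$ changes only $s_l$. It preserves $m_{l-1}+m_l$ modulo $n$, and so changes $W$ by $0$ or $\pm1$. Hence $V=V_0+V_++V_-$, with $[W,V_0]=0$, $[W,V_\pm]=\pm V_\pm$, and $V_-=V_+^\dagger$. Likewise, $m_l$ acts only on the sites $l$ and $l+1$ and preserves $q_l+q_{l+1}$ modulo $n$. It changes $V$ by $0$ or $\pm1$, which means that
\begin{equation}
[V,[V,[V,W]]]=[V,W].
\end{equation}
Let $K=[V_+,V_-]$. The components of this relation that raise $W$ by $2$, $1$, and $0$ are
\begin{equation}
[V_+,[V_0,V_+]]=0,\qquad 2[K,V_+]=V_+-[V_0,[V_0,V_+]],\qquad [V_0,K]=0 .
\label{S:DG}
\end{equation}

Decompose $V_+=\sum_cE_c$ into nonzero components with $[V_0,E_c]=cE_c$ and $c$ real. The last two relations give $[K,E_c]=\frac12(1-c^2)E_c$. Under commutation with $(V_0,K)$, the operators $[E_c,E_{c'}]$ and $[E_c,E_{c'}^\dagger]$ therefore have the joint eigenvalues
\begin{equation}
\Big(c+c',\,1-\tfrac12(c^2+c'^2)\Big)\qquad\text{and}\qquad\Big(c-c',\,\tfrac12(c'^2-c^2)\Big).
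\end{equation}
The first determines the set $\{c,c'\}$. Since the first relation in Eq.~\eqref{S:DG} reads $\sum_{c<c'}(c'-c)[E_c,E_{c'}]=0$, every $[E_c,E_{c'}]$ vanishes. For $c\ne c'$, the second is nonzero and determines the pair $(c,c')$. Since $K=\sum_{c,c'}[E_c,E^\dagger_{c'}]$ has eigenvalue $(0,0)$, the terms with $c\neq c'$ vanish as well.

It follows that $K_c=[E_c,E_c^\dagger]$ satisfies $[K_c,E_c]=\frac12(1-c^2)E_c$, and so $\frac12(1-c^2)\Tr E_c^\dagger E_c=\Tr K_c^2$. The right side is positive, because a nonzero nilpotent matrix is not normal. We can thus write $c=-\cos k$ with $0<k<\pi$. The operators $S_k^+=2E_c/\sin k$ and $S_k^z=2K_c/\sin^2k$ define mutually commuting spins, and
\begin{equation}
W=W_*+\sum_kS_k^z,\qquad V=V_*+\sum_k\left(-\cos k\,S_k^z+\sin k\,S_k^x\right),
\end{equation}
where $W_*$ and $V_*$ commute with all the spins and with each other.

The state $\ket+$ is the nondegenerate ground state of $V$. It is therefore an eigenvector of $W_*$, $V_*$, and the Casimir operators, and it has lowest weight for each $-\cos k\,S^z_k+\sin k\,S^x_k$. Let $\mathcal H_0$ be the irreducible representation that it generates. We realize each spin $S$ as the symmetric subspace of $2S$ qubits with the same $k$, and label all qubits by $j$. All states and operators used below respect this symmetry, so repeated values of $k_j$ need no separate treatment. With $w_j=(1+\tau^z_j)/2$ and its eigenstates $\ket0_j,\ket1_j$, we have $W=w_*+\sum_jw_j$ for some constant $w_*$, and
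\begin{equation}
\ket+\propto\bigotimes_j\left[\ket0_j-\cot(k_j/2)\ket1_j\right].
\label{S:plus}
\end{equation}
On the other hand, $\ket+$ is the uniform superposition of all configurations $s$. The charges $m_l$ are thus uniformly distributed, subject to their sum being a multiple of $n$. Computing $\langle+|x^W|+\rangle$ in both ways gives
\begin{equation}
x^{w_*}\prod_j\left[\sin^2(k_j/2)+x\cos^2(k_j/2)\right]=n^{-N}\sum_{v^n=x}(1+v+\dots+v^{n-1})^N=n^{1-N}Q_N(x).
\end{equation}
The polynomial $Q_N$ has degree $M$ and $Q_N(0)=1$. Hence $w_*=0$, there are $M$ modes, and the numbers $-\tan^2(k_j/2)$ are the zeros of $Q_N$. This proves Eqs.~\eqref{eq:hk} and \eqref{eq:Q}.

\section{Density of modes}

Set $u=\tan^{2/n}(k/2)$ and $\phi(u)=\arg(1-ue^{-i\pi/n})$, which increases from $0$ to $\pi-\pi/n$. For $x=-u^n$, the sum in Eq.~\eqref{eq:Q} runs over $v=ue^{i\alpha}$, with $\alpha$ an odd multiple of $\pi/n$. Separating the terms $\alpha=\pm\pi/n$, we find that $Q_N(-u^n)$ is a positive multiple of $2\cos N\phi(u)+\mathcal E(u)$.

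For $n=2$ the remainder $\mathcal E$ is absent. For $n\ge3$, let $\delta=\cos(\pi/n)-\cos(3\pi/n)>0$. Each of the other angles satisfies
\begin{equation}
\frac{|1-ue^{i\pi/n}|^2}{|1-ue^{i\alpha}|^2}\le1-\frac{2\delta u}{(1+u)^2},\qquad\text{so that}\qquad
|\mathcal E(u)|\le(n-2)\,e^{-\delta Nu/(1+u)^2}.
\end{equation}
Thus $|\mathcal E|<2$ for $C/N\le u\le N/C$. In this range, $Q_N(-u^n)$ has the sign $(-1)^j$ at the point where $N\phi=j\pi$. Outside it, $N\phi$ varies by only $O(1)$, because $\phi=O(u)$ at small $u$ and $\pi-\pi/n-\phi=O(1/u)$ at large $u$. All but $O(1)$ of the intervals $j\pi<N\phi<(j+1)\pi$, with $0\le j<M$, therefore contain a zero. As there are exactly $M$ zeros, Eq.~\eqref{eq:count} follows.

We use three consequences. For any monotonic function $F$, integration by parts gives
\begin{equation}
\Big|\sum_jF(k_j)-N\int_0^\pi F\,d\Phi\Big|\le C\sup|F| .
\label{S:sum}
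\end{equation}
The series $\phi(u)=\sum_{a\ge1}u^a\sin(\pi a/n)/a$ has no term $a=n$, so
\begin{equation}
\Phi(k)=\sum_{a=1}^{n-1}\frac{\sin(\pi a/n)}{\pi a}\left(\frac k2\right)^{2a/n}+O(k^{2+2/n}).
\label{S:Phi}
\end{equation}
Together, these two formulas imply
\begin{equation}
\sum_je^{-\pi Tk_j^2/2}\le C(N\rho_1+1).
\label{S:gauss}
\end{equation}

\section{Excitation probabilities for a finite ramp}

Each mode obeys $i\partial_g\psi=-Th_k(g)\psi$. Write $h_k=\varepsilon(\cos\beta\,\tau^z+\sin\beta\,\tau^x)$, where $\varepsilon^2=1-2g\cos k+g^2$ and $\beta'=\sin k/\varepsilon^2$. Primes denote derivatives with respect to $g$. Let $A$ and $B$ be the amplitudes of the instantaneous ground and excited states, with their dynamical phases removed. Then
\begin{equation}
A'=-\tfrac12\beta'e^{i\chi}B,\qquad B'=\tfrac12\beta'e^{-i\chi}A,\qquad\chi'=2T\varepsilon ,
\end{equation}
with $(A,B)=(1,0)$ at $g_0$, and $p_k=|B(0)|^2$. In terms of $\eta=\beta'/(2\chi')=\sin k/(4T\varepsilon^3)$,
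\begin{equation}
\left(B-i\eta e^{-i\chi}A\right)'=-i\eta'e^{-i\chi}A+\tfrac i2\eta\beta'B,
\label{S:ibp}
\end{equation}
and a similar identity holds for $A$. The function $\eta(g)$ has a single maximum, and $\int\beta'dg\le\pi$. Hence, over any finite or infinite interval on which $\varepsilon\ge\varepsilon_0$, the propagator of $(A,B)$ differs from the identity by $O(T^{-1}\varepsilon_0^{-3})$.

For $k\ge\pi/3$, we have $\varepsilon\ge\sqrt3/2$ along the whole ramp. Thus $\sqrt{p_k}=O(1/T)$, which gives Eq.~\eqref{eq:pk}.

For $k\le\pi/3$, we have $\varepsilon\ge1$ on $g\le0$ and $\varepsilon\ge g_0-1$ on $g\ge g_0$. Extending the ramp to the whole real line therefore changes the transition amplitude by $O(1/T)$. A fixed rotation brings $h_k$ to the form $(g-\cos k)\tau^z+\sin k\,\tau^x$, for which the amplitude on the whole line has modulus exactly $e^{-\pi T\sin^2k/2}$~\cite{Zener}. This differs from $e^{-\pi Tk^2/2}$ by at most $CTk^4e^{-Tk^2/C}=O(1/T)$, which completes the proof of Eq.~\eqref{eq:pk}.

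We also need a lower bound. For $\pi/2\le k\le2\pi/3$, we have $B=O(1/T)$ along the ramp, so the last term of Eq.~\eqref{S:ibp} integrates to $O(T^{-2})$. So does the preceding term, after one more integration by parts. Hence $|B(0)|\ge\eta(0)-\eta(g_0)-O(T^{-2})$. Since $\varepsilon(0)=1$ and $\varepsilon(g_0)\ge\sqrt2$, for large $T$
\begin{equation}
p_k\ge\frac1{CT^2},\qquad\frac\pi2\le k\le\frac{2\pi}3 .
\label{S:lower}
\end{equation}

\section{Scaled cumulant generating function}

For bounded $\theta$, the map $p\mapsto\ln[1+(e^\theta-1)p]$ is uniformly Lipschitz on $[0,1]$. Equation~\eqref{eq:pk} gives
\begin{equation}
|p_k-e^{-\pi Tk^2}|\le CT^{-1}e^{-\pi Tk^2/2}+CT^{-2}.
\end{equation}
By Eq.~\eqref{S:gauss}, replacing $p_k$ with $e^{-\pi Tk^2}$ in Eq.~\eqref{eq:mgf} changes $\ln\av{e^{\theta W}}$ by $O(NT^{-1-1/n}+1)$. The new summand $F(k)=\ln[1+(e^\theta-1)e^{-\pi Tk^2}]$ is monotonic, so Eq.~\eqref{S:sum} turns the sum into $N\int F\,d\Phi+O(1)$.

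We now insert Eq.~\eqref{S:Phi}. After an integration by parts, its remainder contributes $O(T^{-1-1/n})$ to the integral, because $|F'|\le CTke^{-\pi Tk^2}$. The other terms can be extended to $k=\infty$ with an exponentially small error. With $v=\pi Tk^2$ and $\alpha=a/n$, they are evaluated by
\begin{equation}
\int_0^\infty\ln\left[1+(e^\theta-1)e^{-v}\right]d(v^\alpha)=-\Gamma(1+\alpha)\,\Li_{1+\alpha}(1-e^\theta),\qquad
\frac{\sin\pi\alpha}{\pi a}\,\Gamma(1+\alpha)=\frac1{n\,\Gamma(1-\alpha)} .
\end{equation}
This proves Eqs.~\eqref{eq:scgf} and \eqref{eq:rhoa}.

The same steps give $N^{-1}\sum_jp_{k_j}^r=\sum_a\rho_a\,r^{-a/n}+O(T^{-1-1/n}+N^{-1})$ for each integer $r\ge1$, and hence the mean density and Eq.~\eqref{eq:cum}. Equation~\eqref{eq:tail} follows from $-\Li_{1+\alpha}(1-e^\theta)\simeq\theta^{1+\alpha}/\Gamma(2+\alpha)$ as $\theta\to\infty$.

\section{Multiply charged domain walls}

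\subsection{A commuting transfer matrix}

The matrix below is a limiting case of the chiral Potts transfer matrix~\cite{BPA,Baxter88}. We verify directly the properties that we need.

For $0<g<1$, let $y=(1-g)^{-1/n}$ and choose $\gamma$ with $\gamma^n=1/(1-y^n)=-(1-g)/g$. Define $f(0)=1$ and $f(j)=\gamma(1-y\omega^{-j})f(j-1)$. This function never vanishes and has period $n$. Set
\begin{equation}
R(s,s')=\prod_l\frac{f(a_l)}{f(b_l)},\qquad a_l=s_l-s'_l,\qquad b_l=s_{l+1}-s'_l .
\end{equation}
Let $m_l$ and $m_l'$ be the charges of $s$ and $s'$. Modulo $n$, we have $a_l=b_l+m_l$ and $a_{l+1}=b_l+m'_l$. Pairing the factors in these two ways gives
\begin{equation}
R(s,s')=\gamma^{nW(s)}\prod_l\prod_{r=1}^{m_l}\left(1-y\omega^{-b_l-r}\right)
=\gamma^{nW(s')}\prod_l\prod_{r=1}^{m'_l}\left(1-y\omega^{-b_l-r}\right).
\label{S:R}
\end{equation}

On polynomials of degree at most $n-1$ in $\xi=\omega^{-s_l}$, the operator $q_l$ acts as $\xi\partial_\xi$. Its transpose acts in the same way on polynomials in $\omega^{s_l}$. In the second form of Eq.~\eqref{S:R}, the $l$th factor is such a polynomial in $\omega^{-s_{l+1}}$. In the first form, it is such a polynomial in $\omega^{s'_l}$. With $U(j)=1/(1-\omega^j/y)$, it follows that
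\begin{equation}
n(VR)(s,s')=R(s,s')\sum_l\sum_{r=1}^{m'_l}U(b_l+r),\qquad
n(RV)(s,s')=R(s,s')\sum_l\sum_{r=1}^{m_l}U(b_l+r).
\end{equation}
The mean of $U$ over a period is $1/(1-y^{-n})=1/g$. Hence $U(j)=1/g+G(j)-G(j-1)$ for some $n$-periodic $G$. The two double sums then equal $nW(s')/g$ and $nW(s)/g$, respectively, plus the common term $\sum_l[G(a_l)-G(b_l)]$. Subtracting them, we obtain
\begin{equation}
[R,\,W+gV]=0 .
\end{equation}

\subsection{A pointwise bound on wave functions}

Let $\Omega$ be the sum of the $n$ constant configurations. It is proportional to the $W=0$ component of $\ket+$, so it lies in $\mathcal H_0$ and is a multiple of $\bigotimes_j\ket0_j$. Since $R(s,s')=1$ for constant $s'$, the vector $R\Omega$ is $n$ times the sum of all configurations.

In the basis $(\ket0_j,\ket1_j)$, define
\begin{equation}
R_j=\begin{pmatrix}1&-\cot(k_j/2)\\[1mm] -\cot(k_j/2)&\;-1-\dfrac{1-g}{g\sin^2(k_j/2)}\end{pmatrix}.
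\end{equation}
This matrix equals $-h_{k_j}(g)/[2g\sin^2(k_j/2)]$ plus a multiple of the identity. The operator $n\bigotimes_jR_j$ therefore commutes with $W+gV$ on $\mathcal H_0$. By Eq.~\eqref{S:plus}, it agrees with $R$ on $\Omega$, and hence on every vector $(W+gV)^r\Omega$.

These vectors span $\mathcal H_0$ for all but finitely many $g\in(0,1)$. Indeed, the functions $\varepsilon(g)$ for distinct $k$ are analytic on $[0,1]$ and linearly independent, as they have distinct branch points $e^{\pm ik}$. The spectrum of $W+gV$ on $\mathcal H_0$ is thus simple except at finitely many $g$. Moreover, $\Omega$ overlaps every eigenvector, because no spin is quantized along the $z$ axis. By continuity, $R=n\bigotimes_jR_j$ on $\mathcal H_0$ for all $0<g<1$.

Let $\Pi_w$ project onto $W=w$, and define $\mathcal R_w=\lim_{g\to0}(-g)^w\,\Pi_wR\,\Pi_w$. By Eq.~\eqref{S:R}, this limit exists, and its entries obey $|\mathcal R_w(s,s')|\le2^{nw}$. In the mode basis, only terms with $w$ factors of $1/g$ survive, and these are diagonal. On $\Pi_w\mathcal H_0$, therefore,
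\begin{equation}
\mathcal R_w=n\Lambda^{-1},\qquad\Lambda=\prod_j\left[\sin^2(k_j/2)\right]^{w_j}.
\end{equation}
Any $\psi\in\Pi_w\mathcal H_0$ thus satisfies $\psi=\mathcal R_w\Lambda\psi/n$. The Cauchy-Schwarz inequality gives, for every configuration $s$,
\begin{equation}
|\psi(s)|^2\le n^{-2}\,4^{nw}\,\#\{s':W(s')=w\}\,\|\Lambda\psi\|^2 .
\label{S:point}
\end{equation}

\subsection{Proof of the concentration inequality}

Assume $\rho_1\le1$ and $N\rho_1\ge1$. A configuration with $W=w$ and $\Delta\ge d$ has $D\le nw-d$. Each sequence of charges corresponds to at most $n$ configurations, so
\begin{equation}
\#\{s:W=w,\ \Delta\ge d\}\le n\rho_1^{d-nw}\sum_{m_1,\dots,m_N}\rho_1^{D}\le n\rho_1^{d-nw}e^{nN\rho_1}.
\end{equation}
The case $d=0$ bounds the count in Eq.~\eqref{S:point}. If $\Theta_d$ projects onto $\Delta\ge d$, we conclude that
\begin{equation}
\|\Theta_d\psi\|^2\le\left(4/\rho_1^2\right)^{nw}\rho_1^{\,d}\,e^{2nN\rho_1}\,\|\Lambda\psi\|^2,\qquad\psi\in\Pi_w\mathcal H_0 .
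\label{S:theta}
\end{equation}

Call a mode soft if $e^{-\pi Tk^2/2}\ge1/T$, and hard otherwise. By Eq.~\eqref{eq:pk}, $p_k\le Ce^{-\pi Tk^2}$ for soft modes and $p_k\le C/T^2$ for hard ones. Using $k^4e^{-\pi Tk^2/2}\le C/T^2$ and Eq.~\eqref{S:gauss}, we find
\begin{equation}
\sum_{\rm soft}p_{k_j}\sin^4(k_j/2)\le\frac{CN\rho_1}{T^2},\qquad\sum_{\rm hard}p_{k_j}\le\frac{CN}{T^2}.
\end{equation}
Let $W_>$ be the number of excited hard modes. Split the final state as $\Psi=\Psi_1+\Psi_2$, where $\Psi_1$ is the component with $W_>\le d/2$.

Note that $\rho_1^{2n}T^2$ is a constant. Markov's inequality then gives
\begin{equation}
\|\Psi_2\|^2\le\rho_1^{d/2}\,\av{\rho_1^{-W_>}}\le\rho_1^{d/2}\,e^{CN/(\rho_1T^2)}\le\rho_1^{d/2}\,e^{CN\rho_1}.
\end{equation}
On $\Psi_1$ we have $\rho_1^{W_>-d/2}\ge1$. A set of excited modes has probability at most the product of its $p_{k_j}$. Summing over all sets of $w$ modes,
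\begin{equation}
\|\Lambda\Pi_w\Psi_1\|^2\le\frac{\rho_1^{-d/2}}{w!}\Big[\sum_{\rm soft}p_{k_j}\sin^4(k_j/2)+\rho_1\sum_{\rm hard}p_{k_j}\Big]^w
\le\frac{\rho_1^{-d/2}}{w!}\left(CN\rho_1^{2n+1}\right)^w .
\end{equation}
When this is inserted in Eq.~\eqref{S:theta}, the factors $\rho_1^{2nw}$ cancel. Since $\Theta_d$ commutes with $W$, we can sum over $w$:
\begin{equation}
\|\Theta_d\Psi_1\|^2\le\rho_1^{d/2}\,e^{2nN\rho_1}\sum_{w\ge0}\frac{(4^nCN\rho_1)^w}{w!}=\rho_1^{d/2}\,e^{(2n+4^nC)N\rho_1}.
\end{equation}
Finally, $P(\Delta\ge d)\le2\|\Theta_d\Psi_1\|^2+2\|\Psi_2\|^2$. Enlarging $C$ gives Eq.~\eqref{eq:conc}.

\section{Rate function in the far tail}

At fixed $T$, the probability $p_k$ is continuous in $k$. Equations~\eqref{eq:count} and \eqref{eq:mgf} thus give the limit~\eqref{eq:lamT}, which is differentiable in $\theta$, so the G\"artner-Ellis theorem applies.

Define $\ell(\theta)=\int_0^\pi\ln(1+e^{\theta-\pi Tk^2})\,d\Phi$. If $\theta\to\infty$ with $\theta=O(\ln T)$, Eq.~\eqref{S:Phi} and an integration by parts give
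\begin{equation}
\ell(\theta)=\frac{\rho_1\,\theta^{1+1/n}}{\Gamma(2+1/n)}\,[1+o(1)].
\end{equation}
By Eq.~\eqref{eq:pk}, $p_k\le2e^{-\pi Tk^2}+C/T^2$ and $e^{-\pi Tk^2}\le2p_k+C/T^2$. Using $\ln(1+u+v)\le\ln(1+u)+v$ for $u,v\ge0$, we obtain, for $\theta\ge\ln2$,
\begin{equation}
\ell(\theta-\ln4)-Ce^\theta T^{-2}\le\lambda_T(\theta)\le\ell(\theta+\ln2)+Ce^\theta T^{-2}.
\end{equation}
For $\theta\le\theta_c$, the error term is $O(\rho_1)$. The rescaled function $L_T(\vartheta)=\lambda_T(\vartheta\theta_c)/(\rho_1\theta_c\bar\rho_c)$ therefore satisfies
\begin{equation}
L_T(\vartheta)\to\frac n{n+1}\,\vartheta^{1+1/n},\qquad0\le\vartheta\le1 ,
\end{equation}
and the convergence is uniform because $L_T$ is increasing. For fixed $\vartheta>1$, Eq.~\eqref{S:lower} instead gives
\begin{equation}
\lambda_T(\vartheta\theta_c)\ge C^{-1}\min\left\{1,\ \rho_1T^{(\vartheta-1)(2-1/n)}\right\},
\end{equation}
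so that $L_T(\vartheta)\to\infty$.

The ratio in Eq.~\eqref{eq:range} equals $\sup_\vartheta[\vartheta x-L_T(\vartheta)]$, where $L_T$ is convex and $L_T(0)=0$. Negative $\vartheta$ do not contribute, since $L_T'(0)=O(1/\bar\rho_c)<x$ for large $T$. Fix $\epsilon>0$. Values $\vartheta\ge1+\epsilon$ do not contribute either, since there $L_T(\vartheta)\ge\vartheta L_T(1+\epsilon)/(1+\epsilon)>\vartheta x$ for large $T$. The interval $[1,1+\epsilon]$ raises the supremum by at most $\epsilon x$. Letting $T\to\infty$ and then $\epsilon\to0$, the ratio converges to
\begin{equation}
\max_{0\le\vartheta\le1}\left[\vartheta x-\frac n{n+1}\,\vartheta^{1+1/n}\right].
\end{equation}
The maximum is attained at $\vartheta=\min(x^n,1)$, which proves Eq.~\eqref{eq:range}.

\end{document}
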